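\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The finite embedding property for IP loops]{A short proof of the finite embedding property for inverse property loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vodi\v{c}ka and Zlato\v{s} proved that loops with the inverse property (IP loops) have the finite embedding property. We give a short, self-contained proof consisting of two explicit constructions. It shows that every partial IP loop with $n$ elements extends to an IP loop with $6n^2$ elements.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{loop} is a set with a binary operation and a unit $1$ such that all the translations $y\mapsto xy$ and $y\mapsto yx$ are bijective. Suppose that every element $x$ has a two-sided inverse, which we write as $\bar x$. The loop is an \emph{IP loop} if it satisfies
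\[
\bar x(xy)=y=(yx)\bar x .
\]
It is an \emph{AAI loop} (a loop with antiautomorphic inverses) if it satisfies the weaker identity $\overline{xy}=\bar y\,\bar x$.

A class of loops has the \emph{finite embedding property} (FEP) if every finite subset $X$ of a member of the class is contained in a finite member in which all products $xy=z$ with $x,y,z\in X$ still hold.

\subsection*{Previous work}
Glebsky and Gordon \cite{GG} used the completion of partial Latin squares to show that every group is locally embeddable into finite loops. Ziman \cite{Z} proved the FEP for AAI loops by refining methods for extending Latin squares with symmetry, such as those of Cruse \cite{C}. Vodi\v{c}ka and Zlato\v{s} \cite{VZ} proved the FEP for IP loops, by showing that every finite partial IP loop extends to a finite IP loop. The smaller class of Moufang loops does not have the FEP, as Ghumashyan and Guri\v{c}an showed \cite{GhG}.

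The proof in \cite{VZ} is the only earlier proof for IP loops that I know. It has three stages. The first adjusts the number of elements of order three modulo $3$. The second is an induction, using Dirac's theorem on Hamiltonian cycles, which confines the undefined products to pairs of involutions. The third is another induction, which fills in these products a few at a time. It uses the existence theorem for Steiner triple systems, a repeated tripling with an exchange of triples, and a classification of the components of the graph of undefined products.

\subsection*{The result}
A \emph{partial IP loop} is a set $P$ with an element $1$, a map $x\mapsto\bar x$ satisfying $\bar{\bar x}=x$, and a partial multiplication such that $1x=x1=x$ and $x\bar x=1$ for all $x$, and
\begin{equation}\label{ip}
xy=z\quad\Longrightarrow\quad \bar xz=y\ \text{ and }\ z\bar y=x .
\end{equation}
Each equation includes the assertion that its product is defined. This is equivalent to the definition in \cite{VZ}. Note that $\bar 1=1$. Applying \eqref{ip} to $\bar xz=y$, and then once more, gives
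\begin{equation}\label{sym}
xy=z\quad\Longrightarrow\quad y\bar z=\bar x\ \text{ and }\ \bar y\,\bar x=\bar z .
\end{equation}
A loop \emph{extends} $P$ if it contains $P$ and agrees with $P$ on the unit, the inverses and all defined products.

\begin{thm}
Every partial IP loop with $n$ elements extends to an IP loop with $6n^2$ elements.
\end{thm}

The theorem follows at once from two lemmas.

\begin{lem}\label{one}
Every partial IP loop with $n$ elements extends to an AAI loop with $2n^2$ elements.
\end{lem}

\begin{lem}\label{two}
If an AAI loop $Q$ extends a partial IP loop $P$, then some IP loop on $Q\times\Z_3$ extends $P$, where $x\in P$ is identified with $(x,0)$.
\end{lem}

Both main theorems of \cite{VZ} are consequences.

\begin{cor}
IP loops have the FEP. In particular, every group is locally embeddable into finite IP loops, and embeds in an ultraproduct of finite IP loops.
\end{cor}

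\begin{proof}
Let $X$ be a finite subset of an IP loop $M$, for instance a group. The set $P=X\cup\bar X\cup\{1\}$, with those products that stay in $P$, is a partial IP loop. It extends to an IP loop $L_X$ of order at most $6(2|X|+1)^2$.

For the last assertion, take an ultrafilter on the set of finite subsets of $M$ that contains $\{X: g\in X\}$ for every $g\in M$. Send $g$ to the class of the element of $\prod_X L_X$ whose $X$-coordinate is $g$ if $g\in X$ and $1$ otherwise. This is an injective homomorphism.
\end{proof}

\subsection*{What is new, and what is borrowed}
The contribution is the proof, together with the quadratic bound; no bound is stated in the arXiv version of \cite{VZ}. The proof uses no induction and no outside result, and elements of order two or three need no special treatment.

Apart from the bound, Lemma~\ref{one} is a form of Ziman's theorem. We prove it from scratch by writing down a table. Lemma~\ref{two} reduces the IP problem to the AAI problem in one step. Its underlying idea is Lindner's \cite{L}: he embedded partial Steiner triple systems by applying Bose's construction \cite{B} on $Q\times\Z_3$ and replacing the triples that lie over the prescribed ones. See also Lindner and Cruse \cite{LC} for semisymmetric quasigroups. We adapt this idea so that it produces a unit and respects inversion.

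\section{Proof of Lemma~\ref{one}}

We first build the table of quotients $\bar xy$ of the required loop, by altering some cells in the subtraction table of an abelian group.

Write $P=\{p_i: i\in\Z_n\}$ with $p_0=1$. In the group $G=\Z_n\times\Z_{2n}$ let
\[
H=\{(i,0): i\in\Z_n\},\qquad V=\{(0,b): b\text{ odd}\}.
\]
These are disjoint sets of size $n$, each closed under negation. Form the disjoint unions
\[
Q=P\sqcup(G\setminus V),\qquad C=P\sqcup H\subseteq Q .
\]
Then $|Q|=2n^2$ and $|C|=2n$. Extend the bar to $Q$ by $\bar g=-g$ for $g\in G\setminus V$. For $a\in\Z_{2n}$ and $q\in Q$, let $J^aq$ be $q$ if $a$ is even and $\bar q$ if $a$ is odd. Each $J^a$ permutes $C$.

For $i,j\in\Z_n$ define an element of $C$ by
\[
c(i,j)=\begin{cases}
\bar p_i\,p_j&\text{if this product is defined in $P$,}\\
(j-i,0)&\text{otherwise.}
\end{cases}
\]
Then $c(i,i)=1$, and $c(j,i)=\overline{c(i,j)}$ by \eqref{sym}. For fixed $i$, the $n$ elements $c(i,j)$ are distinct by \eqref{ip}. List the other $n$ elements of $C$, in any order, as $m(i,b)$, where $b$ runs over the odd elements of $\Z_{2n}$.

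For $u=(i,a)$ and $v=(j,b)$ in $G$, put
\[
d(u,v)=\begin{cases}
J^a\,c(i,j)&\text{if } v-u\in H,\\
J^a\,m(i,a+b)&\text{if } v-u\in V,\\
v-u&\text{otherwise.}
\end{cases}
\]
This table satisfies $d(u,u)=1$ and has two further properties.

\smallskip
(i) \emph{$d(v,u)=\overline{d(u,v)}$.} In the first case $a=b$, and we use $c(j,i)=\overline{c(i,j)}$. In the second case $i=j$, while $a$ and $b$ have opposite parity. The third case is clear.

\smallskip
(ii) \emph{For each $u$, the map $v\mapsto d(u,v)$ is a bijection $G\to Q$.} By the choice of $m$, the first two cases together give each element of $J^aC=C$ once. The third gives each element of $G\setminus(H\cup V)=Q\setminus C$ once.

\smallskip
Let $f\colon Q\to G$ be the inverse of $v\mapsto d(0,v)$. Since $c(0,j)=p_j$, we have $f(p_j)=(j,0)$, and in particular $f(1)=0$. Define a multiplication on $Q$ by
\[
x*y=d\bigl(f(\bar x),f(y)\bigr).
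\]
Then $1*y=y$ and $x*\bar x=\bar x*x=1$. By (ii), the left translations are bijective. By (i), we have $\overline{x*y}=\bar y*\bar x$. This identity shows that the right translations are bijective too, and that $x*1=x$. So $(Q,*)$ is an AAI loop.

Finally, if $xy$ is defined in $P$, write $\bar x=p_i$ and $y=p_j$. Then
\[
x*y=d\bigl((i,0),(j,0)\bigr)=c(i,j)=xy .
\]
Thus $(Q,*)$ extends $P$. \qed

\section{Proof of Lemma~\ref{two}}

We record a product $xy=\bar z$ as the triple $(x,y,z)$. The \emph{rotations} of this triple are $(x,y,z)$, $(y,z,x)$ and $(z,x,y)$. Its \emph{reflection} is $(\bar y,\bar x,\bar z)$. The reflection of a rotation is a rotation of the reflection. The triples of an AAI loop are closed under reflection, and to obtain an IP loop we need closure under rotation as well.

\subsection*{The triples of $Q$}
Let
\[
R=\{(x,y,z)\in Q^3: xy=\bar z\}.
\]
As $Q$ is a loop, any choice of entries in two positions extends to exactly one triple of $R$. Let $T$ be the set of triples all of whose rotations lie in $R$, and let $S=R\setminus T$. The AAI identity says that $R$ is closed under reflection. Hence so are $T$ and $S$.

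The triples of $R$ with an entry $1$ are exactly the rotations of the triples $(x,\bar x,1)$, so they all lie in $T$. By \eqref{sym}, $T$ also contains $(x,y,\bar z)$ whenever $xy=z$ holds in $P$.

\subsection*{The new triples}
Let $L=Q\times\Z_3$. Write $x_i$ for $(x,i)$, and so $\bar x_i$ for $(\bar x,i)$. Define an involution $u\mapsto u'$ of $L$, which will be the inversion, by
\[
(x_i)'=\bar x_i\quad(x\ne1),\qquad (1_i)'=1_{-i}.
\]
Let $U\subseteq L^3$ consist of all rotations of the following triples, for all $i,j\in\Z_3$:
\[
\begin{array}{lll}
\text{(A)}&(x_i,\,y_j,\,z_{-i-j})&\text{for $(x,y,z)\in T$ with no entry $1$, or equal to $(1,1,1)$;}\\[3pt]
\text{(B)}&(x_i,\,\bar x_j,\,1_{j-i})&\text{for $x\in Q\setminus\{1\}$;}\\[3pt]
\text{(C)}&(x_i,\,y_i,\,z_{i+1})&\text{for $(x,y,z)\in S$.}
\end{array}
\]

\smallskip
\noindent\textbf{Claim 1.} \emph{If $(u,v,w)\in U$, then $(v',u',w')\in U$.}

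It suffices to check the listed triples. In (A), the underlying triple stays in $T$ and the subscripts still sum to zero. In (B), the reflection is $(x_j,\bar x_i,1_{i-j})$, again of type (B). In (C) no entry is $1$, so the reflection is $(\bar y_i,\bar x_i,\bar z_{i+1})$, again of type (C).

\smallskip
\noindent\textbf{Claim 2.} \emph{Every pair $(x_i,y_j)\in L^2$ begins exactly one triple of $U$.}

There are unique $r,s,t\in Q$ such that
\begin{equation}\label{three}
(x,y,r),\qquad (s,x,y),\qquad (y,t,x)
\end{equation}
lie in $R$. A triple of $U$ that begins with $x_i,y_j$ must arise from one of these by attaching subscripts and rotating.

Suppose that one of the triples \eqref{three} lies in $T$. Its rotations lie in $R$, so by uniqueness $r=s=t$, and all three lie in $T$. Thus (C) contributes nothing, and exactly one of the rules (A) and (B) applies. Under (A), the third entry is $r_{-i-j}$. Under (B), exactly one of $x,y,r$ is $1$, and its position fixes the rotation. Any two of the three subscripts in (B) may be prescribed freely, and they determine the remaining one. In both cases there is exactly one triple.

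Otherwise, all three triples \eqref{three} lie in $S$, and only (C) applies. The triples it gives with first entry $x_i$ and second entry in $\{y\}\times\Z_3$ are, respectively,
\[
(x_i,\,y_i,\,r_{i+1}),\qquad (x_i,\,y_{i+1},\,s_i),\qquad (x_i,\,y_{i-1},\,t_{i-1}).
\]
Exactly one of them has second entry $y_j$. This proves Claim 2.

\subsection*{The loop}
By Claim 2, we can define a multiplication on $L$ by
\[
uv=w'\quad\Longleftrightarrow\quad (u,v,w)\in U .
\]
For every $u\in L$, the triple $(u,u',1_0)$ is of type (A) or (B). Its rotations give $uu'=1_0$, $u'1_0=u'$ and $1_0u=u$. So $1_0$ is a unit, and $u'$ is a two-sided inverse of $u$.

If $(u,v,w)\in U$, then Claim 1 and rotation give $(u',w',v')\in U$ and $(w',v',u')\in U$. Since $w'=uv$, these say that
\[
u'(uv)=v\qquad\text{and}\qquad (uv)v'=u .
\]
In particular, the left and right translations by $u'$ are inverse to those by $u$. Hence $L$ is an IP loop.

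Finally, $(x_0)'=\bar x_0$ for every $x\in Q$. If $xy=z$ in $P$, then $(x,y,\bar z)\in T$. So $(x_0,y_0,\bar z_0)\in U$ by (A) or (B), which means that $x_0y_0=z_0$. Thus $L$ extends $P$. This proves Lemma~\ref{two}, and with it the theorem. \qed

\begin{thebibliography}{9}

\bibitem{B} R. C. Bose, \emph{On the construction of balanced incomplete block designs}, Ann. Eugenics \textbf{9} (1939), 353--399.

\bibitem{C} A. B. Cruse, \emph{On embedding incomplete symmetric Latin squares}, J. Combin. Theory Ser. A \textbf{16} (1974), 18--22.

\bibitem{GhG} H. Ghumashyan and J. Guri\v{c}an, \emph{Sofic groups are not locally embeddable into finite Moufang loops}, Math. Bohem. \textbf{147} (2022), 11--18.

\bibitem{GG} L. Yu. Glebsky and E. I. Gordon, \emph{On approximation of topological groups by finite quasigroups and finite semigroups}, Illinois J. Math. \textbf{49} (2005), 1--16.

\bibitem{L} C. C. Lindner, \emph{A partial Steiner triple system of order $n$ can be embedded in a Steiner triple system of order $6n+3$}, J. Combin. Theory Ser. A \textbf{18} (1975), 349--351.

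\bibitem{LC} C. C. Lindner and A. B. Cruse, \emph{Small embeddings for partial semisymmetric and totally symmetric quasigroups}, J. London Math. Soc. (2) \textbf{12} (1976), 479--484.

\bibitem{VZ} M. Vodi\v{c}ka and P. Zlato\v{s}, \emph{The finite embedding property for IP loops and local embeddability of groups into finite IP loops}, arXiv:1810.07575 (2018); journal version in Ars Math. Contemp. \textbf{17} (2019).

\bibitem{Z} M. Ziman, \emph{Extensions of Latin subsquares and local embeddability of groups and group algebras}, Quasigroups Related Systems \textbf{11} (2004), 115--125.

\end{thebibliography}

\end{document}
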